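\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Rp}{\operatorname{Re}}
\newcommand{\Ip}{\operatorname{Im}}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Complex Sornette-Ide model for markets: Noise turns crashes into finite spikes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract: Simulations of the complex Sornette-Ide equation have shown endogenous crashes. We prove that, with complex Langevin noise of any positive strength in the velocity, this equation almost surely has no finite-time singularity, whatever the initial state. The price has stretched-exponentially small tails. Crashes are replaced by finite spikes of the velocity, which exceed a height $M$ with probability $M^{-2+o(1)}$.

\bigskip
A market can be modelled trader by trader \cite{lls} or through one differential equation for its price \cite{bouchaud}. In the equation of Sornette and Ide \cite{soride}, herding competes with fundamentalist trading, and accelerating oscillations end in a singularity. For real variables this blow-up is a theorem of Souplet \cite{souplet}, and noisy versions were simulated in \cite{chang,proykova}. Schulze \cite{schulze} made the variable complex and added an exponential force. His simulations show a crash of the real part, announced by rapid growth of the imaginary part. Here we ask whether the noisy complex equation really becomes singular, and we find the law of its largest price movements.

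As in \cite{schulze}, $\Rp z$ stands for the logarithmic price and $\Ip z$ for the expectation of the traders. With the velocity $w=dz/dt$, the model is
\begin{equation}\label{model}
dz=w\,dt,\qquad dw=(a e^z+b w^3-c z^5)\,dt+\sigma\,dB .
\end{equation}
The coefficient $b$ measures herding and $c$ the pull towards the fundamental price. News enters through a complex Brownian motion $B$, with independent standard real and imaginary parts. The solution exists up to a time $t_c\le\infty$, and a crash means $t_c<\infty$.

\claim{Theorem}{Let $a\ge0$ and $b,c,\sigma>0$, and fix any initial state in $\mathbb C^2$.

(i) Almost surely $t_c=\infty$.

(ii) There is $R_0$ such that for all $R\ge R_0$ and all $T>0$,
$$P\Big(\sup_{t\le T}|z|>R\Big)\le(1+T)\exp(-R^{4/5}).$$
If $a>0$, the same bound holds for $P(\sup_{t\le T}\Rp z>6\log R)$. Almost surely $z(t)=O((\log t)^{5/4})$ as $t\to\infty$.

(iii) For every $T>0$, as $M\to\infty$,
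$$P\Big(\sup_{t\le T}|w|\ge M\Big)=M^{-2+o(1)}.$$}

The noise in \cite{schulze} is different: $z$ is multiplied by a random factor near 1 after each time step. Part (i) remains true if these kicks are added to (\ref{model}), since it can be applied from one step to the next. We do need $\sigma>0$, however small. Kicks alone, and their continuum limit, are not covered.

The closest earlier result is due to Herzog and Mattingly \cite{hm}. They proved that noise stabilizes first-order polynomial equations in one complex variable. For a cubic drift they obtained the $|w|^{-6}$ scale of the stationary density and derived the spike exponent 2 heuristically. Chen et al.\ \cite{chen} stabilized a particular polynomial system in $\mathbb C^2$ by a Girsanov reduction to the planar setting. Neither result applies to (\ref{model}). Here the noise does not act on $z$, and the force on $w$ is unbounded and transcendental, so the price itself might run to infinity. Excluding this is the main part of our proof. It uses the known principle that noise drives a slow-fast system off its unstable branches \cite{bg}, in a form that we prove below.

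Taking $t/b$ as the new time, we may assume $b=1$. This only changes the constants $a,c,\sigma$. Put
$$G(z)=cz^5-ae^z,\qquad N=\sigma B,$$
so that $dw=(w^3-G(z))\,dt+dN$. The letter $C$ denotes positive constants that may change from line to line.

When $G(z)$ is large, $w$ moves much faster than $z$, so we begin with a constant force $g\ne0$. Call a root of $v^3=g$ a source, a centre or a sink according as $\Rp v^2$ is positive, zero or negative. The squares of the three roots are $120^\circ$ apart. Hence there is always a source and a sink, and at most one centre. We use the following fact \cite[Sect.~2]{bd}. Apart from at most four orbits that reach infinity in finite forward or backward time, every nonconstant orbit of $v'=v^3-g$ is periodic around a centre or runs from a source to a sink.

\claim{Lemma 1}{Fix $g\ne0$. For every small $\delta>0$ there are $\kappa,C>0$ with the following property. Let $v$ be $C^1$ on $[0,S]$, with $|v'-v^3+g|\le\kappa(1+|v|^2)$. Then there are $0\le s_1\le s_2\le S$ such that $v$ is within $\delta$ of one source on $[0,s_1)$, is within $\delta$ of one sink on $(s_2,S]$, and satisfies
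\begin{equation}\label{avg}
\Big|\int_s^{s'}(v-v_k)\Big|\le C+\delta(s'-s)\qquad(s_1\le s\le s'\le s_2)
\end{equation}
for a root $v_k$. If there is a centre, $v_k$ is the centre. If there is none, $s_2-s_1\le C$.}

\noindent{\it Proof.} Draw discs of radius $\delta$ about the sources and sinks. For small $\delta$, and then small $\kappa$, the function $v$ can cross the boundary of a source disc only outwards, and that of a sink disc only inwards. Let $s_1$ be the first time outside the open source discs and $s_2$ the first time in a closed sink disc. Put either equal to $S$ if there is no such time.

By the quoted fact, every source is joined to a sink by an unperturbed orbit, and every sink to a source. Take such an orbit, from $v_i$ to $v_j$. Let $\Gamma$ be its compact arc between the two discs, and let $v_k$ be the third root. By continuous dependence, if $\kappa$ is small and $v$ meets $\Gamma$, then $v$ remains bounded and $s_2$ is reached within a bounded time. This last stretch contributes at most $C$ to (\ref{avg}).

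Before it, and after $s_1$, the function $v$ avoids $\Gamma$ and the two discs. On the complement of these sets,
$$\Phi(v)=\log\frac{v-v_j}{v-v_i}$$
has a bounded single-valued branch. Moreover
$$\frac{d}{ds}\Phi(v)=\frac{(v_j-v_i)\,v'}{(v-v_i)(v-v_j)}=(v_j-v_i)\big(v-v_k+O(\kappa/\delta^2)\big),$$
uniformly even for large $|v|$. Integration gives (\ref{avg}) for small $\kappa$.

If a centre exists, it must be the third root. Otherwise there are two sources or two sinks, and (\ref{avg}) holds for two different roots. Subtracting the two estimates bounds $s_2-s_1$. \done

Next we let the force vary slowly and follow the motion backwards from time 0.

\claim{Lemma 2}{Let $g$ be holomorphic and without zeros in an open set $D$, and let $\varepsilon_n\downarrow0$. Let $(\zeta_n,v_n)$ be $C^1$ on $[-S_n,0]$. Suppose that $\zeta_n(0)$ converges in $D$, that $\zeta_n(-S_n)$ eventually lies outside each compact subset of $D$, and that
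\begin{equation}\label{slow}
\zeta_n'=v_n+o(1),\qquad \varepsilon_nv_n'=v_n^3-g(\zeta_n)+o(1)(1+|v_n|^2),
\end{equation}
uniformly for bounded $s$ and for $\zeta_n$ in compact subsets of $D$. Assume also:

(N) Each $v_0$ with $\Rp v_0^2>0$ has a neighbourhood $U$ such that no fixed interval $J$ of positive length has $v_n(J)\subset U$ for infinitely many $n$.

Then a subsequence of $\zeta_n$ converges locally uniformly to a path $\zeta:(-S,0]\to D$, where $0<S\le\infty$. If $S<\infty$, the path is contained in no compact subset of $D$. It is piecewise $C^1$, and its velocity $v=\zeta'$ satisfies
\begin{equation}\label{rule}
v^3=g(\zeta),\qquad \Rp v^2\le0 .
\end{equation}
The jumps of $v$ are isolated, and in forward time each leads from a centre to a sink.}

\noindent{\it Proof.} Given $\zeta_*\in D$ and a small $\delta$, choose a neighbourhood $V$ of $\zeta_*$ on which $|g-g(\zeta_*)|\le\kappa/2$, with $\kappa$ from Lemma 1 for $g(\zeta_*)$. For large $n$, that lemma applies in the time $s/\varepsilon_n$ on any bounded interval spent in $V$. There it gives
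$$|\zeta_n(s')-\zeta_n(s)|\le C|s'-s|+o(1).$$
Cover each compact subset of $D$ by finitely many such neighbourhoods. The Arzel\`a-Ascoli argument and a diagonal choice then give a locally Lipschitz limit $\zeta$ with the stated domain.

Fix $s_0$, take $\zeta_*=\zeta(s_0)$, and apply Lemma 1 on a short interval $I$ about $s_0$ (one-sided if $s_0=0$). By (N), the duration of the source phase tends to zero. Along a subsequence, the time of entry into the sink phase converges to some $s_*$, and the sink is always the same. After $s_*$, the difference quotients of $\zeta$ lie within $\delta$ of that sink. Before $s_*$, they lie within $\delta$ of the centre by (\ref{avg}). If there is no centre, $s_*$ is the left end of $I$.

As $\delta$ is arbitrary, (\ref{rule}) holds wherever $\zeta$ is differentiable. Now keep one small $\delta$ fixed. On each side of $s_*$ in $I$, the derivative equals almost everywhere a single continuous branch of $g(\zeta)^{1/3}$. So $\zeta$ is $C^1$ on both sides, and $v$ jumps at most once in $I$. Choosing $s_0$ to be a jump time shows that the jump leads from a centre to a sink. \done

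We now define the regions that will confine the price. From here on $R$ is large and runs through the numbers $2\pi k-\pi/2$ with integer $k$, so that $e^{iR}=-i$. For $a>0$ put
$$\Omega_R=\{|z|<R,\ \Rp z\le0\}\ \cup\ \{0\le\Rp z<6\log R,\ |\Ip z|<R\}.$$
For $a=0$ let $\Omega_R$ be the disc $|z|<R$. In both cases $\Omega_R$ is convex, and $|G|+|G'|\le CR^6$ on it.

Let $t_0$ be a multiple of $R^{-6}$, and let $\theta\in[R^{-1/6},1]$ be a power of $1/2$. Say that the path {\it lingers} at $(t_0,\theta)$ if $w_0=w(t_0)$ satisfies
$$R^{8/5}\le|w_0|\le R^3,\qquad \Rp w_0^2\ge7\theta|w_0|^2,$$
and if throughout $[t_0,t_0+R/|w_0|^2]$ the solution exists, with $z\in\Omega_R$ and $|w-w_0|\le\theta|w_0|$. Call a path {\it good} for $(R,T)$ if it lingers at no $(t_0,\theta)$ with $0\le t_0\le T$, and if $|N(t)-N(t')|\le R$ whenever $t,t'\in[0,T]$ and $|t-t'|\le1$.

\claim{Lemma 3}{For large $R$ and all $T$, the path is good with probability at least $1-(1+T)\exp(-R^{5/6})$.}

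\noindent{\it Proof.} The condition on $N$ fails with probability at most $C(1+T)e^{-R^2/C}$.

Fix $(t_0,\theta)$ and condition on the past up to $t_0$. Put $m=|w_0|^2$ and $h=R/m$. On $[t_0,t_0+h]$, write $N(t)-N(t_0)$ as a Brownian bridge plus $\gamma(t-t_0)$. The complex Gaussian variable $\gamma$ is independent of the bridge, and its density is at most $h/(2\pi\sigma^2)\le C$.

Fix the bridge too, and suppose that two values of $\gamma$, differing by $\Delta\ne0$, both cause lingering. The differences $Z,W$ of the two solutions vanish at $t_0$ and obey
$$Z'=W,\qquad W'=\lambda W-\mu Z+\Delta .$$
Here $\lambda$ and $\mu$ are the divided differences of $w^3$ and $G$. Thus $|\lambda-3w_0^2|\le9\theta m$ and, by convexity, $|\mu|\le CR^6$. For $Y=W+\Delta/(3w_0^2)$ we get
$$Y'=3w_0^2Y+(\lambda-3w_0^2)W-\mu Z .$$
We claim that $|Y|'>\theta m|Y|$ on the whole interval. This is true at $t_0$. As long as it holds, $|W|\le2|Y|$ and $|Z|\le2|Y|/(\theta m)$. Therefore
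$$|Y|'\ge\Big(21\theta m-18\theta m-\frac{CR^6}{\theta m}\Big)|Y|\ge2\theta m|Y|,$$
because $\theta^2m^2\ge R^{91/15}$. The claim follows by continuity.

So $|Y|$ grows by at least the factor $e^{\theta R}$, while $|W|\le2\theta|w_0|\le R^3$. This forces $|\Delta|\le6R^9e^{-\theta R}$. The values of $\gamma$ that cause lingering thus have probability at most $CR^{18}\exp(-2R^{5/6})$. Now sum over the at most $C(1+T)R^6\log R$ pairs $(t_0,\theta)$. \done

The next lemma is deterministic, and it is the central step.

\claim{Lemma 4}{For all sufficiently large $R$ and every $T$, a good path has $z(t)\in\Omega_R$ for all $t\le T$ with $t<t_c$.}

\noindent{\it Proof.} Otherwise there are good paths, with $R=R_n\to\infty$, that first reach $\partial\Omega_R$ at times $t_n$ and points $z_n$. By complex conjugation we may assume $\Ip z_n\ge0$. For a length scale $\ell$ and a velocity scale $\Lambda$ to be chosen, put
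$$t=t_n+\frac{\ell s}{\Lambda},\qquad v_n(s)=\frac{w(t)-N(t)+N(t_n)}{\Lambda},\qquad\varepsilon_n=\frac1{\ell\Lambda},$$
where $s\le0$ and $t\ge0$. Along a subsequence, one of three cases occurs.

(P) Either $a=0$, or $z_n$ lies on the circular arc and $z_n/R$ tends to a point with negative real part. Take $\ell=R$, $\Lambda^3=cR^5$ and $\zeta_n=z/R$. Then $G/\Lambda^3$ tends to $g=\zeta^5$. The domain $D$ is the left half-plane if $a>0$, and $\mathbb C\setminus\{0\}$ if $a=0$.

(E) The point $z_n$ lies on the edge $\Rp z=6\log R$. Take $\ell=1$, $\Lambda^3=aR^6$ and $\zeta_n=z-z_n$. Along a further subsequence, $G/\Lambda^3$ tends to $g=g_0e^\zeta$ with $|g_0|=1$. Here $D=\mathbb C$.

(H) The point $z_n$ lies on the edge $\Ip z=R$, or it lies on the arc and $z_n/R\to i$. Take $\ell=1$, $\Lambda^3=cR^5+ae^{\Rp z_n}$ and $\zeta_n=z-z_n$. We have $cz_n^5\sim icR^5$. On the edge, the choice $e^{iR}=-i$ gives $-ae^{z_n}=iae^{\Rp z_n}$. On the arc, the exponential term is negligible. So along a further subsequence $G/\Lambda^3$ tends to $g=i(1-\beta+\beta e^\zeta)$ with $0\le\beta\le1$. Let $D$ be a small disc about 0.

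In all cases $R^{5/3}/C\le\Lambda\le CR^2$ and $\ell/\Lambda\to0$. The bound on $N$ and $R/\Lambda\to0$ give (\ref{slow}). The rescaled initial point tends to 0 in case (P) and to infinity in the other cases, so it leaves every compact subset of $D$.

To check (N), let $\Rp v_0^2>0$ and fix a power $\theta$ of $1/2$ with $\Rp v_0^2>8\theta|v_0|^2$. Suppose that $v_n$ stays in a sufficiently small disc about $v_0$ on a fixed interval $J$. Then $w$ satisfies the inequalities that define lingering during a time at least $|J|/\Lambda$. Since $R^{-6}+R/\Lambda^2=o(1/\Lambda)$, this time contains a complete lingering interval for large $n$. That is impossible for a good path.

Lemma 2 thus gives a limit path $\zeta$, which approaches the boundary from inside. We show that no such path exists.

In case (H), convexity gives $\Ip\zeta(s)\le0=\Ip\zeta(0)$, so $\Ip v(0^-)\ge0$. But $g(0)=i$, and the only cube root of $i$ with $\Rp v^2\le0$ is $-i$. This is a contradiction.

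In case (P) put $q=v/\zeta$, and in case (E) put $q=v$. Write $\psi=\arg q\in(-180^\circ,180^\circ]$. At $s=0$ the function $|\zeta|$, respectively $\Rp\zeta$, is maximal, so
\begin{equation}\label{out}
|\psi(0^-)|\le90^\circ .
\end{equation}
Differentiating $v^3=g(\zeta)$ between jumps gives $(1/q)'=-2/3$ in case (P) and $(1/q)'=-1/3$ in case (E). Thus $1/q$ moves left along a horizontal line. Unless $q$ is real, $|\psi|$ increases strictly between jumps. Followed backwards without a jump, it decreases towards 0.

In case (P) we have $v^2=q^5$. So (\ref{rule}) requires
$$|\psi|\in[18^\circ,54^\circ]\cup[90^\circ,126^\circ]\cup[162^\circ,180^\circ].$$
A jump starts at a centre, which must be approached from within this set with $|\psi|$ increasing. Hence it starts at $|\psi|=54^\circ$ or $126^\circ$. It changes $\psi$ by $\pm120^\circ$ and ends at a sink, so it ends at $|\psi|=174^\circ$ or $114^\circ$ respectively.

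In case (E), (\ref{rule}) requires $|\psi|\in[45^\circ,135^\circ]$. By the same reasoning a jump starts at $|\psi|=135^\circ$ and ends at $|\psi|=105^\circ$.

In both cases every jump ends with $|\psi|>90^\circ$. Going backwards from (\ref{out}), we therefore meet no jump. In finite time $|\psi|$ falls below $90^\circ$ or $18^\circ$ in case (P), or below $45^\circ$ in case (E), and so leaves the allowed set.

It remains to see that the path does not end earlier. During this time $1/q$ runs over a bounded segment that misses 0. Hence $\zeta$ stays bounded. In case (P) it also stays away from 0, since $\zeta^2=q^3$. The same identity shows that $\zeta$ can approach the imaginary axis only if $|\psi|$ approaches $60^\circ$ or $180^\circ$, which it does not. So the path stays in a compact subset of $D$ and continues until (\ref{rule}) is violated. This contradiction proves the lemma. \done

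The price is now confined, but the velocity could still diverge. To measure its spikes we use the weight $d\nu=|v|^{-6}d^2v$, as suggested by \cite{hm}. Note that $\nu\{|v|\ge L\}=\pi/(2L^4)$.

\claim{Lemma 5}{Let $0<h\le1/400$, and let $n$ be continuous with $|n|\le1$ on $[0,h]$. Let $E_M$ be the set of initial values for which the solution of $v'=(v+n)^3$ attains $|v|\ge M$ by time $h$. For $M\ge40$, with an absolute constant $C$,
$$\nu(E_M)\le CM^{-2},\qquad \nu\big(E_M\cap\{|v|^2\le2/h\}\big)\ge hM^{-2}/C .$$
Solutions starting in $E_M$ satisfy $|v|\ge10$ and $\int|v|\,dt\le C$ as long as they exist in $[0,h]$.}

\noindent{\it Proof.} For $u=v^{-2}$ we have $u'=-2(1+n/v)^3$. While $|v|\ge10$, this gives
$$\Rp u'\le-1,\qquad|u'|\le3 .$$
So a solution with $|v|\ge20$ at some time has $|v|\ge10$ throughout its lifetime in $[0,h]$. It spends time at most $2L^{-2}$ in $\{|v|\ge L\}$, which bounds $\int|v|\,dt$. The flow is injective and holomorphic, with
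$$\frac{\partial v(t)}{\partial v(0)}=\Big(\frac{v(t)}{v(0)}\Big)^3\exp\Big(-3\int_0^t\frac{n(v+n)^2}{v}\Big).$$
The exponent is bounded. Along these solutions the flow therefore preserves $\nu$ up to a bounded factor.

Initial values with $|v|\ge M/2$ have measure at most $CM^{-4}$. Every other solution starting in $E_M$ spends time at least $M^{-2}$ in $\{|v|\ge M/2\}$. At each fixed time, the initial values of the solutions found in that set have measure at most $CM^{-4}$. Integration over time gives the upper bound.

Conversely, start at a time $t\in[h/2,h]$ from a point with $|v|\ge M$ and $\Rp u>0$. These points have measure $\pi/(4M^4)$. Backwards in time $\Rp u$ increases, so the solution reaches time 0, with $\Rp u(0)\ge h/2$. Integrate over $t$ and recall that each solution spends time at most $2M^{-2}$ in $\{|v|\ge M\}$. This gives the lower bound. \done

\noindent{\it Proof of the Theorem.} We use Girsanov's theorem in the following form. Remove from $dw$ an adapted drift whose squared modulus has time integral at most $C$. Under the resulting measure $Q$, the equation is driven by a Brownian motion $\widetilde B$. Both densities $dP/dQ$ and $dQ/dP$ have bounded moments of every order. By H\"older's inequality, for each $0<\delta<1$ and every event $A$,
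\begin{equation}\label{gir}
P(A)\le C_\delta Q(A)^{1-\delta},\qquad Q(A)\le C_\delta P(A)^{1-\delta}.
\end{equation}

Fix $T$ and $0<\delta<1/7$. For large $M$ choose $R\sim M^\delta$, and put $\rho=R^7$ and $h=8\rho^{-2}$. Consider a good path on which $|w|$ first reaches $M$ at a time $t_*\le T$. By Lemma 4, $|G(z)|\le CR^6$ up to that time, and also $|N|\le(1+T)R$. Thus $x=w-N$ satisfies $(x^{-2})'=-2+o(1)$ whenever $|x|\ge\rho/2$.

Let $t'$ be the last time before $t_*$ with $|x|=\rho/2$. Then $t'+\rho^{-2}\le t_*\le t'+h$, and $|x|\le\rho$ on $[t',t'+\rho^{-2}]$. Hence for some multiple $t_0\le T$ of $\rho^{-2}/2$, with $t_1=t_0+\rho^{-6}$, the following event $A$ occurs:
\begin{quote}
$|w|\le2\rho$ on $[t_0,t_1]$, then $|w|$ reaches $M$ by time $t_1+h$, and $z\in\Omega_R$ from $t_0$ until that moment.
\end{quote}
Remove the whole drift on $[t_0,t_1]$, and the drift $-G(z)$ on $[t_1,t_1+h]$. Stop doing so as soon as $|w|=M$ or a constraint in $A$ fails. The square integral of the removed drift is at most $C(1+R^{12}h)\le C$, so (\ref{gir}) applies.

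Under $Q$, on the event $A$, the value $w(t_1)$ agrees with a variable of density at most $C\rho^6$. This variable is independent of the later noise $n(t)=\sigma(\widetilde B(t)-\widetilde B(t_1))$, and $v=w-n$ solves the equation of Lemma 5. The bound $|n|\le1$ fails on $[t_1,t_1+h]$ with probability at most $Ce^{-\rho^2/C}$. If it holds, $A$ requires $w(t_1)\in E_{M-1}\cap\{|v|\le2\rho\}$, a set of area at most $C\rho^6M^{-2}$. Hence $Q(A)\le C\rho^{12}M^{-2}$ for large $M$. Summing over $t_0$ and using Lemma 3, we get
$$P(|w|\mbox{ reaches }M\mbox{ by time }T)\le(1+T)e^{-R^{5/6}}+C\rho^2(\rho^{12}M^{-2})^{1-\delta}.$$
Since $\delta$ is arbitrarily small, this is the upper bound in (iii). If $t_c\le T$, then $w$ is unbounded on $[0,t_c)$, because $z$ is its integral. Letting $M\to\infty$ therefore proves (i).

The two bounds in (ii) now follow from Lemmas 3 and 4, applied with an admissible radius between $R/2-2\pi$ and $R/2$. The almost sure growth bound follows from the Borel-Cantelli lemma with $T=2^j$ and $R=(2\log T)^{5/4}$.

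For the lower bound in (iii), take $t_1=T/2$, $h=\min(T/2,1/400)$ and a constant $K>|w(0)|+\sqrt{2/h}$. Remove the whole drift up to $t_1$, and the drift $-G(z)$ on $[t_1,t_1+h]$. Stop if $|w|$ reaches $K$ before $t_1$, if $|w|$ reaches $M$, or if $|z|$ reaches a large constant $K'$. The removed drift is bounded independently of $M$.

Consider under $Q$ the event that the Brownian motion $w(0)+\sigma\widetilde B$ stays in $\{|v|<K\}$ up to $t_1$, that it is then in $E_{M+1}\cap\{|v|^2\le2/h\}$, and that $|n|\le1$ on $[t_1,t_1+h]$. Brownian motion killed on the circle $|v|=K$ has a density bounded below on the smaller disc. So by Lemma 5 this event has probability at least $M^{-2}/C$. On it, $\int|w|\,dt$ is bounded by a constant until $|w|=M$. If $K'$ is large enough, the bound on $z$ is never reached, and $|w|$ reaches $M$ by time $T$. The second inequality in (\ref{gir}) gives the lower bound. \done

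Finally, a standard local computation shows what a spike looks like without noise. We return to general $b$ and use $p=1/w$ as the independent variable:
$$\frac{dz}{dp}=\frac{-1}{b-G(z)p^3},\qquad\frac{dt}{dp}=\frac{-p}{b-G(z)p^3}.$$
These equations are regular at $p=0$, so
$$z=z_c-\frac pb+O(p^4),\qquad t=\tau-\frac{p^2}{2b}+O(p^5),$$
where $z_c$ and $\tau$ depend holomorphically on the initial state. A real state moving fast enough has real $\tau$ and does crash. Thus part (i) is false for $\sigma=0$.

Nearby complex states crash at this passage only if $\Ip\tau=0$. This condition defines a real hypersurface, because advancing the initial state by a time $s$ lowers $\tau$ by $s$. For small $\eta=\Ip\tau\ne0$ we have $w^2\simeq1/(2b(\tau-t))$. The speed then peaks near $(2b|\eta|)^{-1/2}$. Within a time of order $|\eta|$, the velocity turns from the real to the imaginary direction, so the price stalls while the expectation takes off. This matches the late, sudden growth of $\Ip z$ reported in \cite{schulze}. It suggests that the crashes seen there are spikes too narrow for the numerical time step, although we have not tested this by simulation.

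\end{document}
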